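\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\vect}{span}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[The Cram\'er--Wold theorem on quadrics]{A Short Proof of the
Cram\'er--Wold Theorem on Quadratic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ochenig and Jaming proved that a finite measure on a quadratic hypersurface
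of $\R^d$ is zero if its Fourier transform vanishes on two generic hyperplanes.
We give a short proof of this theorem. It rests on one inequality, which follows
from the uniform continuity of the Fourier transform, and on the powers of one
$2\times2$ matrix. Neither the disintegration of measures nor the planar theory
of conics is needed. The exceptional set of hyperplanes is given by an explicit
formula, and it is optimal whenever the defining polynomial changes sign.
\end{abstract}

\maketitle

\section{Introduction}

A finite complex Borel measure $\mu$ on $\R^d$, $d\geq2$, is determined by its
Fourier transform
$$
\widehat\mu(\xi)=\int_{\R^d}e^{i\scal{x,\xi}}\dd\mu(x),\qquad \xi\in\R^d .
$$
If $\mu$ is known to live on a thin set, then the values of $\widehat\mu$ on
another thin set may already be enough. This note concerns the case in which the
first set is a quadric and the second is a pair of hyperplanes.

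\subsection{Heisenberg Uniqueness Pairs}\

For a closed set $S\subseteq\R^d$, we denote by $\mm(S)$ the space of finite
complex Borel measures with support in $S$. The following notion is due to
Hedenmalm and Montes-Rodr\'iguez \cite{HMR}. As in \cite{GJ}, we do not require
the measures to be absolutely continuous.

\begin{definition}
Let $\Lambda\subseteq\R^d$. We call $(S,\Lambda)$ a \emph{Heisenberg uniqueness
pair} if $\mu\in\mm(S)$ and $\widehat\mu|_\Lambda=0$ together imply $\mu=0$.
\end{definition}

The first results were planar. The hyperbola was studied in \cite{HMR}, the
circle by Lev \cite{Le} and Sj\"olin \cite{Sj1}, and the parabola by Sj\"olin
\cite{Sj2}. When $\Lambda$ consists of two lines, Jaming and Kellay \cite{JK}
attached an involution of the curve to each line and studied the dynamics of the
composition, by means of wandering sets and the ergodic theorem.

Gr\"ochenig and Jaming \cite{GJ} then treated all quadrics in all dimensions.
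Their proof disintegrates $\mu$ along a family of parallel planes, classifies
the conics that these planes cut out, and applies the planar theorem for each
type of conic, including the degenerate ones. Huang and Yu \cite{HY} followed
the same route to study the exceptional hyperplanes of the light cone. For the
sphere there is a shorter argument, which reflects the zeros of $\widehat\mu$
until they become dense; see \cite[Theorem~4.2]{GJ} and \cite[Theorem~A]{FGJ}.
That argument does not suffice for a general quadric. For a hyperbola or a
parabola, for instance, the reflected lines are not dense.

To state the theorem, let $A$ be a real symmetric $d\times d$ matrix,
$v\in\R^d$ and $\rho\in\R$. Throughout the paper,
$$
B(x,y)=\scal{Ax,y},\qquad Q(x)=B(x,x),\qquad P(x)=Q(x)+2\scal{v,x}-\rho ,
$$
and $S=\{x\in\R^d: P(x)=0\}$. No assumption is made on the rank or the signature
of $Q$. For $u\neq0$ we write $H_u=\{\xi\in\R^d:\scal{\xi,u}=0\}$. Let
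$\ee=\ee(Q)$ be the set of pairs $(u_1,u_2)\in\Sph^{d-1}\times\Sph^{d-1}$ such
that $Q(u_1)Q(u_2)\neq0$ and
\begin{equation}\label{eq:E}
B(u_1,u_2)^2=\cos^2(\pi r)\,Q(u_1)Q(u_2)\qquad\text{for some }r\in\Q\cap(0,1).
\end{equation}
The following is \cite[Theorem~1.2]{GJ}, with the exceptional set made explicit.

\begin{theorem}\label{th:main}
\
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item The set $\ee$ has surface measure zero in $\Sph^{d-1}\times\Sph^{d-1}$.
\item Let $u_1,u_2\in\Sph^{d-1}$ define distinct hyperplanes. If
$Q(u_1),Q(u_2)\neq0$ and $(u_1,u_2)\notin\ee$, then $(S,H_{u_1}\cup H_{u_2})$ is
a Heisenberg uniqueness pair.
\end{enumerate}
\end{theorem}

Our proof shows that the reflection argument works for every quadric once
continuity is replaced by \emph{uniform} continuity. The function
$|\widehat\mu|$ is invariant under two linear reflections, so it vanishes on all
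the reflected hyperplanes. These need not come close to a given point $\xi$. It
is enough that they come close to the \emph{orbit} of $\xi$, and this happens
whenever the reflected normal vectors are unbounded. If these vectors are
bounded, we are dealing with a rotation, as for the sphere.

Several ingredients are borrowed. The composition of two involutions comes from
\cite{JK}. The symmetry of $|\widehat\mu|$ is contained in
\cite[Lemma~2.2]{GJ}, and we give it a new proof of a few lines. The bounded
case is the argument for the sphere mentioned above. What replaces the
disintegration and the planar theory is inequality \eqref{eq:key} below. Playing
an unbounded group of symmetries against continuity is the idea behind the
Mautner phenomenon in representation theory \cite{Ma,Mo}, but no result of that
theory is used.

Section~2 contains the whole proof of Theorem~\ref{th:main}. Section~3 is a
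complement, which shows that $\ee$ cannot be made smaller when $P$ changes sign.

\subsection{The Cram\'er--Wold theorem on a quadric}\

Let $\pi_u$ be the orthogonal projection onto $H_u$, and let $(\pi_u)_*\mu$ be
the image of $\mu$ under $\pi_u$. The Fourier transform of this measure on $H_u$
is the restriction of $\widehat\mu$ to $H_u$. By the uniqueness theorem for
Fourier transforms,
\begin{equation}\label{eq:slice}
\widehat\mu|_{H_u}=0\quad\Longleftrightarrow\quad(\pi_u)_*\mu=0 .
\end{equation}
This is the observation behind the theorem of Cram\'er and Wold \cite{CW}.
Applying it to a difference of two measures, we recover \cite[Theorem~1.3]{GJ}.

\begin{corollary}
Let $u_1,u_2$ be as in Theorem~\ref{th:main}(ii). Two measures in $\mm(S)$ with
the same projections onto $H_{u_1}$ and $H_{u_2}$ are equal.
\end{corollary}

\subsection{Linear PDEs}\

The distribution $P(-i\nabla)\widehat\mu$ is the Fourier transform of $P\mu$.
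It is therefore zero exactly when $\mu\in\mm(S)$, and we also recover
\cite[Theorem~1.4]{GJ}.

\begin{corollary}
Let $u_1,u_2$ be as in Theorem~\ref{th:main}(ii), and let $f$ be the Fourier
transform of a finite measure. If $P(-i\nabla)f=0$ and $f$ vanishes on
$H_{u_1}\cup H_{u_2}$, then $f=0$.
\end{corollary}

\section{Quadrics and Hyperplanes}

\subsection{Fourier transforms vanishing on one hyperplane}\

For $Q(u)\neq0$ we define a linear involution $R_u$ of $\R^d$, with adjoint
$R_u^*$, by
$$
R_ux=x-2\frac{B(x,u)}{Q(u)}\,u,\qquad
R_u^*\xi=\xi-2\frac{\scal{\xi,u}}{Q(u)}\,Au .
$$

\begin{lemma}\label{lem:sym}
Let $Q(u)\neq0$ and $\mu\in\mm(S)$. If $\widehat\mu$ vanishes on $H_u$, then
$|\widehat\mu(R_u^*\xi)|=|\widehat\mu(\xi)|$ for all $\xi\in\R^d$.
\end{lemma}

\begin{proof}
Put $\ell(x)=\scal{x,Au}+\scal{v,u}$, so that
\begin{equation}\label{eq:line}
P(x+tu)=P(x)+2t\ell(x)+t^2Q(u),\qquad \ell(x+tu)=\ell(x)+tQ(u).
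\end{equation}
Hence the discriminant $\Delta=\ell^2-Q(u)P$ is constant on every line parallel
to $u$, and $\Delta=\ell^2$ on $S$.

Given $\xi$, set $s=\scal{\xi,u}/Q(u)$ and $\eta=\xi-sAu$. Then $\eta\in H_u$,
$\xi=\eta+sAu$ and $R_u^*\xi=\eta-sAu$. The bounded continuous function
$e^{i\scal{x,\eta}}\cos\bigl(s\sqrt{|\Delta(x)|}\bigr)$ depends only on
$\pi_ux$, so its integral against $\mu$ is zero by \eqref{eq:slice}. Since $\mu$
is supported in $S$, this says that
$$
0=2\int_S e^{i\scal{x,\eta}}\cos\bigl(s\ell(x)\bigr)\dd\mu(x)
=e^{is\scal{v,u}}\,\widehat\mu(\xi)+e^{-is\scal{v,u}}\,\widehat\mu(R_u^*\xi).
$$
The two terms on the right therefore have the same modulus.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}. Fourier transforms vanishing on two
hyperplanes}\

We begin with (ii). Let $\mu\in\mm(S)$ satisfy $\widehat\mu=0$ on
$H_{u_1}\cup H_{u_2}$, and set $F=|\widehat\mu|$ and $T=R_{u_1}R_{u_2}$. We fix
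$\xi\in\R^d$ and show that $F(\xi)=0$.

\smallskip

\textbf{Step 1. The inequality.} We have
$|F(\zeta)-F(\zeta')|\leq\omega(|\zeta-\zeta'|)$, where
$$
\omega(\delta)=\int\min(2,\delta|x|)\dd|\mu|(x),
$$
and $\omega(\delta)\to0$ as $\delta\to0$ by dominated convergence.

Let $u$ be $u_1$ or $u_2$. By Lemma~\ref{lem:sym}, $F\circ(T^n)^*=F$ for every
$n\in\Z$. As $(T^n)^*$ maps $H_{T^nu}$ into $H_u$, the function $F$ vanishes on
$H_{T^nu}$. The point $\zeta=(T^{m-n})^*\xi$ satisfies $F(\zeta)=F(\xi)$, and
its distance to $H_{T^nu}$ is
$|\scal{\zeta,T^nu}|/|T^nu|=|\scal{\xi,T^mu}|/|T^nu|$. Therefore
\begin{equation}\label{eq:key}
F(\xi)\leq\omega\left(\frac{|\scal{\xi,T^mu}|}{|T^nu|}\right)
\qquad\text{for all }m,n\in\Z .
\end{equation}

If $(T^nu_1)_{n\in\Z}$ or $(T^nu_2)_{n\in\Z}$ is unbounded, then \eqref{eq:key}
with $m=0$ gives $F(\xi)=0$.

\smallskip

\textbf{Step 2. Bounded orbits.} Assume now that both sequences are bounded. Put
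$a=2B(u_1,u_2)/Q(u_1)$ and $b=2B(u_1,u_2)/Q(u_2)$. Then $R_{u_j}u_j=-u_j$,
$R_{u_1}u_2=u_2-au_1$ and $R_{u_2}u_1=u_1-bu_2$. So $T$ preserves the plane
$V=\vect(u_1,u_2)$, where its matrix in the basis $(u_1,u_2)$ is
\begin{equation}\label{eq:M}
M=\begin{pmatrix}ab-1&a\\-b&-1\end{pmatrix}.
\end{equation}
The powers $M^n$, $n\in\Z$, are bounded, so $M$ is diagonalizable over
$\mathbb C$ with eigenvalues of modulus one. Since $\det M=1$ and $M\neq I$, it
is similar over $\R$ to a rotation through an angle $2\pi r$ with $0<r<1$.
Comparing traces gives $ab-2=2\cos(2\pi r)$, that is,
$$
B(u_1,u_2)^2=\cos^2(\pi r)\,Q(u_1)Q(u_2).
$$
As $(u_1,u_2)\notin\ee$, the number $r$ is irrational. The points $T^mu_1$ are
thus dense in an ellipse of $V$ centered at $0$. Such an ellipse contains a
point orthogonal to $\xi$, so $\inf_m|\scal{\xi,T^mu_1}|=0$, and \eqref{eq:key}
with $n=0$ gives $F(\xi)=0$.

In both cases $\widehat\mu=0$, hence $\mu=0$. This proves (ii).

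\smallskip

\textbf{Step 3. The measure of $\ee$.} Fix $u_1$ with $Q(u_1)\neq0$ and
$r\in\Q\cap(0,1)$. The quadratic form
$$
y\longmapsto B(u_1,y)^2-\cos^2(\pi r)\,Q(u_1)Q(y)
$$
is not zero at $y=u_1$, so its zeros form a null subset of $\Sph^{d-1}$. There
are countably many $r$, so every section $\{u_2:(u_1,u_2)\in\ee\}$ of the Borel
set $\ee$ is null. Fubini's theorem gives (i). \qed

\begin{remark}
The form in Step~3 is non-zero on every plane through $u_1$. Each such plane
thus contains at most countably many exceptional directions $u_2$, which is the
finer statement obtained in the proof in \cite{GJ}.
\end{remark}

\section{The exceptional set}

For pairs in $\ee$ we use an alternating sum over a finite reflection group, as
was done for the sphere in \cite[Theorem~4.2]{GJ}.

\begin{proposition}\label{prop:sharp}
Let $(u_1,u_2)\in\ee$. Then $(S,H_{u_1}\cup H_{u_2})$ is a Heisenberg uniqueness
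pair if and only if $P$ does not change sign.
\end{proposition}

\begin{proof}
Suppose that $P$ does not change sign. Then $\nabla P=0$ on $S$. In the notation
of the proof of Lemma~\ref{lem:sym}, with $u=u_1$, this gives $\ell=0$ on $S$.
Hence $\widehat\mu(\xi)=e^{-is\scal{v,u}}\widehat\mu(\eta)$ with $\eta\in H_u$,
and one hyperplane already determines $\mu\in\mm(S)$.

Suppose now that $P$ changes sign. By \eqref{eq:E}, the form $B$ is
non-degenerate on $V=\vect(u_1,u_2)$. There is thus an $x_0\in V$ with
$v+Ax_0\perp V$. Translations of $\mu$ do not affect $|\widehat\mu|$, so after
moving the origin to $x_0$ we may assume that $v\perp V$. By \eqref{eq:line},
the group $G$ generated by $R_{u_1}$ and $R_{u_2}$ then preserves $P$. It also
preserves $B$ and $V$.

The map $T=R_{u_1}R_{u_2}$ is the identity on the $B$-orthogonal complement of
$V$. On $V$ it has the matrix \eqref{eq:M}, with eigenvalues $e^{\pm2\pi ir}$.
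These are distinct unless $r=1/2$, in which case $M=-I$. So $T$ has finite order
and $G$ is a finite dihedral group. Its elements of determinant $-1$ are the
conjugates $gR_{u_j}g^{-1}=R_w$, where $w=gu_j$. The fixed set of $R_w$ is the
hyperplane $L_w=\{x:B(x,w)=0\}$.

Since $P$ changes sign, it has a simple zero on some line. Hence
$S'=\{x\in S:\nabla P(x)\neq0\}$ is a non-empty smooth hypersurface. At a point
$x\in S'\cap L_w$ we have $\scal{\nabla P(x),w}=2B(x,w)=0$. Thus $w$ is tangent
to $S'$ at $x$, whereas $w\notin L_w$ because $Q(w)\neq0$. The finitely many
hyperplanes $L_w$ are therefore transversal to $S'$, and some $x\in S'$ lies on
none of them. Set
$$
\mu=\sum_{g\in G}\det(g)\,\delta_{gx}\in\mm(S).
$$
Every $g$ that fixes $x$ has determinant $1$, so $\mu(\{x\})>0$. If
$\xi\in H_{u_j}$, then $R_{u_j}^*\xi=\xi$, and the contributions of $g$ and
$R_{u_j}g$ to $\widehat\mu(\xi)$ cancel. Hence $\widehat\mu=0$ on
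$H_{u_1}\cup H_{u_2}$, although $\mu\neq0$.
\end{proof}

\begin{example}
Let $Q(u_1),Q(u_2)\neq0$ and let $V=\vect(u_1,u_2)$ be a plane. Condition
\eqref{eq:E} reads as follows.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item If $Q$ is definite on $V$, the pair is exceptional exactly when the angle
between $u_1$ and $u_2$, measured with $\pm Q$, lies in $\pi\Q$. For the circle
this is the condition of Lev and Sj\"olin.
\item If $Q$ is degenerate on $V$, the pair is never exceptional. In particular,
$\ee$ is empty when $Q$ has rank one.
\item If $Q$ is indefinite on $V$, the pair is exceptional exactly when
$B(u_1,u_2)=0$. The measure constructed above then sits, with alternating signs,
on the vertices of a parallelogram with sides parallel to $u_1$ and $u_2$.
\end{enumerate}
For the light cone, the condition given for case (iii) in the arXiv version of
\cite{HY} uses vectors of $V$ perpendicular to $u_1$ and $u_2$, and it differs
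from ours in general. The parallelogram gives a direct check that the pairs with
$B(u_1,u_2)=0$ are exceptional.
\end{example}

\begin{thebibliography}{HMR}

\bibitem[CW]{CW} H.~Cram\'er and H.~Wold, \emph{Some theorems on distribution
functions}, J. London Math. Soc. \textbf{11} (1936), 290--294.

\bibitem[FGJ]{FGJ} A.~Fern\'andez-Bertolin, K.~Gr\"ochenig and Ph.~Jaming,
\emph{From Heisenberg uniqueness pairs to properties of the Helmholtz and
Laplace equations}, J. Math. Anal. Appl. \textbf{469} (2019); arXiv:1711.05520.

\bibitem[GJ]{GJ} K.~Gr\"ochenig and Ph.~Jaming, \emph{The Cram\'er--Wold theorem
on quadratic surfaces and Heisenberg uniqueness pairs}, J. Inst. Math. Jussieu
\textbf{19} (2020); arXiv:1608.06738. Statements are numbered as in the arXiv
version.

\bibitem[HMR]{HMR} H.~Hedenmalm and A.~Montes-Rodr\'iguez, \emph{Heisenberg
uniqueness pairs and the Klein--Gordon equation}, Ann. of Math. (2) \textbf{173}
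(2011), 1507--1527.

\bibitem[HY]{HY} S.~Huang and J.~Yu, \emph{Heisenberg uniqueness pairs and the
wave equation}, arXiv:2311.15601.

\bibitem[JK]{JK} Ph.~Jaming and K.~Kellay, \emph{A dynamical system approach to
Heisenberg uniqueness pairs}, J. Anal. Math. \textbf{134} (2018);
arXiv:1312.6236.

\bibitem[Le]{Le} N.~Lev, \emph{Uniqueness theorems for Fourier transforms},
Bull. Sci. Math. \textbf{135} (2011), 134--140.

\bibitem[Ma]{Ma} F.~I. Mautner, \emph{Geodesic flows on symmetric Riemann
spaces}, Ann. of Math. (2) \textbf{65} (1957), 416--431.

\bibitem[Mo]{Mo} C.~C. Moore, \emph{The Mautner phenomenon for general unitary
representations}, Pacific J. Math. \textbf{86} (1980), 155--169.

\bibitem[Sj1]{Sj1} P.~Sj\"olin, \emph{Heisenberg uniqueness pairs and a theorem
of Beurling and Malliavin}, Bull. Sci. Math. \textbf{135} (2011), 125--133.

\bibitem[Sj2]{Sj2} P.~Sj\"olin, \emph{Heisenberg uniqueness pairs for the
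parabola}, J. Fourier Anal. Appl. \textbf{19} (2013), 410--416.

\end{thebibliography}

\end{document}
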